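\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\numberwithin{equation}{section}

\title{Interacting Weyl fermions and the Pontryagin trace anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the parity-odd gravitational trace anomaly of four-dimensional Weyl fermions with general Yukawa and scalar interactions, in an arbitrary non-abelian gauge background. The Pontryagin density, absent for free fermions, remains absent through three loops. It appears at four loops, with a real coefficient proportional to $3\zeta(3)-1$ and to a single CP-odd invariant of the Yukawa couplings. Equivalently, the gravitational theta angle runs. With the usual convention for the phases of the fermion fields, the coefficient is scheme independent.
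\end{abstract}

\section{Introduction}

This paper concerns the Pontryagin term in the trace of the stress tensor of Weyl fermions. Bastianelli and Broccoli showed that free Weyl fermions in a non-abelian gauge background have no parity-odd trace anomaly \cite{BB}. The same conclusion has been reached for a gravitational background, and general arguments now exclude the term in conformal field theories \cite{CL}. We ask whether its absence survives interactions. It does through three loops, but at four loops we obtain
\be
\langle T^\mu{}_\mu\rangle \supset \frac{3\zeta(3)-1}{720}\,\frac{J}{(4\pi)^8}\;
\epsilon^{\mu\nu\rho\sigma}R_{\mu\nu\alpha\beta}R_{\rho\sigma}{}^{\alpha\beta}\,,
\label{main}
\ee
where $J$ is built from the Yukawa matrices $y^a$,
\be
J=\Re Y_{ab}\;\Im H_{ab}\,,\qquad
Y_{ab}=\tr(y^a\bar y^b)\,,\qquad
H_{ab}=\tr(y^a\bar y^c y^b\bar y^c)\,.
\label{J}
\ee
Two fermions and two scalars suffice to make $J$ nonzero.

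We first show that only one vacuum diagram can contribute. We evaluate it on a self-dual background, where integrations by parts reduce it to three convergent integrals. The gamma matrices stay in four dimensions throughout, so no prescription for $\gamma^5$ is needed.

\section{The Yukawa model}

We consider $N$ left-handed Weyl fermions $\psi$ and any number of real scalars $\phi_a$. Collecting $\psi$ and its charge conjugate into a Majorana spinor $\Psi$, the lagrangian is
\be
\begin{aligned}
{\cal L}={}&-\frac12\bar\Psi\big[\slashed D+\phi_a(y^aP_L+\bar y^aP_R)\big]\Psi
-\frac12(D_\mu\phi_a)^2-\frac12\xi_{ab}R\,\phi_a\phi_b\\
&-\frac1{4!}\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d+\vartheta\,{\cal P}\,,
\qquad\quad
{\cal P}=\frac{1}{768\pi^2}\,\epsilon^{\mu\nu\rho\sigma}R_{\mu\nu\alpha\beta}R_{\rho\sigma}{}^{\alpha\beta}\,.
\end{aligned}
\label{lag}
\ee
The $y^a$ are complex symmetric matrices and $\bar y^a$ are their complex conjugates. The covariant derivative contains the spin connection and a background gauge field, for any group that preserves the couplings. For $y=\lambda=0$ the fermions are those of \cite{BB}, placed in curved space.

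We fix the sign of the $\epsilon$ tensor as follows. On a closed euclidean manifold the path integral carries the factor $e^{i\vartheta\nu}$, where $\nu=\int d^4x\,e\,{\cal P}$ is the number of zero modes of $\psi$ minus that of $\bar\psi$, for one neutral fermion. Here $e$ is the determinant of the vierbein.

The stress tensor is normalized by $\delta\Gamma=\int d^4x\,e\,\sigma\langle T^\mu{}_\mu\rangle$, where $\Gamma$ is the effective action and $\delta e_\mu{}^a=\sigma e_\mu{}^a$. The local renormalization group \cite{Osborn,KZ} gives
\be
\langle T^\mu{}_\mu\rangle=-\beta^I\langle O_I\rangle+\nabla_\mu\langle V^\mu\rangle-\beta_\vartheta\,{\cal P}+\dots
\label{trace}
\ee
The $O_I$ are the derivatives of $\cal L$ with respect to the matter couplings, $\beta^I$ are the beta functions, and $V^\mu$ is a local operator. The dots stand for parity-even curvature terms and for terms built from the gauge field. For constant $\sigma$, eq.~\eqref{trace} is the ordinary renormalization group equation, so $\beta_\vartheta=\mu\, d\vartheta/d\mu$. We therefore need the logarithmic divergence of the vacuum amplitude proportional to $\nu$. By locality its coefficient does not depend on the background gauge field, which we now set to zero.

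One convention is required. The path integral is unchanged by
\be
y^a\to U^Ty^aU\,,\qquad \vartheta\to\vartheta-\arg\det U\,,\qquad U\in U(N)\,.
\label{rot}
\ee
A scale-dependent rotation of this type shifts both $\beta_\vartheta$ and the fermion anomalous dimension $\gamma_\psi$, which enters the Yukawa beta function as $\gamma_\psi^Ty^a+y^a\gamma_\psi$. The combination $\beta_\vartheta+\Im\tr\gamma_\psi$ is invariant. We use hermitian wave function renormalizations, as is customary \cite{HT}. Then $\Im\tr\gamma_\psi=0$, and $\beta_\vartheta$ equals this invariant.

\section{Regularization and parity-odd diagrams}

We work on a closed euclidean spin manifold, and regulate the scalar propagator with Pauli-Villars masses of order $\Lambda$. The only divergences left are single fermion loops with up to four scalar legs. We subtract them covariantly at the scale $\Lambda$, so that the regulated theory contains no other ultraviolet scale. Small masses serve as an infrared regulator. They only add counterterms polynomial in the masses, and we suppress them.

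Reversing the orientation exchanges $P_L$ and $P_R$, which is the same as exchanging $y^a$ and $\bar y^a$. The parity-odd part of the sum of a diagram and its mirror image is therefore proportional to the imaginary part of its flavor factor. We list these factors, following the reasoning used in \cite{VV} for gauge theta angles.

A vacuum diagram with $n_y$ Yukawa vertices and $n_\lambda$ quartic vertices has $1+n_y/2+n_\lambda$ loops. A fermion loop with $2k$ vertices gives $\tr(y^{a_1}\bar y^{a_2}\cdots\bar y^{a_{2k}})$. Any rotation or reflection of the $2k$-gon that exchanges even and odd vertices turns this trace into its complex conjugate. Up to four loops the possibilities are the following.
\begin{itemize}
\item Diagrams with quartic vertices. A scalar tadpole acts as a mass insertion after renormalization, and gives no overall divergence quadratic in the curvature. In all other cases the Yukawa traces are contracted with a real, totally symmetric tensor, and the result is real.
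\item One fermion loop, with its vertices paired by scalar lines. For $k=1,2$ every pairing has a symmetry exchanging even and odd vertices. For $k=3$ there are five types of pairing. The reflection $1\leftrightarrow2$, $3\leftrightarrow6$, $4\leftrightarrow5$ preserves $(12)(34)(56)$, $(12)(36)(45)$, $(12)(35)(46)$ and $(14)(25)(36)$. The rotation by three steps preserves $(13)(25)(46)$. All these factors are real.
\item A ring of two or three fermion bubbles. It gives the trace of two or three factors $Y$ or $Y^T$, which is real because $Y$ is hermitian.
\item A loop with $k=2$, with a bubble inserted in one scalar line. For uncrossed lines one gets the trace of a product of two hermitian matrices, which is real. For crossed lines one gets $Y_{ab}H_{ab}$ or its conjugate. Since $H_{ab}$ is symmetric, the imaginary part is $\pm J$.
\end{itemize}
Thus $\beta_\vartheta$ vanishes through three loops, and at four loops only the last diagram contributes.

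Integrating out $\Psi$ and contracting the scalars crosswise, this diagram is contained in
\be
\log Z\supset-\frac14\int G_{ab}(x_1,x_3)\,G_{cd}(x_2,x_4)\,
\tr(y^a\bar y^cy^b\bar y^d)\;\tr[P_LS_{12}S_{23}S_{34}S_{41}]\,.
\label{tet}
\ee
Here $S$ is the part of the fermion propagator that anticommutes with $\gamma^5=P_L-P_R$. The scalar propagator with one bubble is $G_{ab}=\delta_{ab}G+\gamma_{ab}G^{(1)}$, where $\gamma_{ab}=\Re Y_{ab}/(4\pi)^2$ is the one-loop scalar anomalous dimension \cite{MV}. For a squared geodesic distance $s$ that is small but much larger than $\Lambda^{-2}$,
\be
G\simeq\frac1{4\pi^2s}\,,\qquad G^{(1)}\simeq-\frac{\ln\Lambda^2s+{\rm const}}{4\pi^2s}\,.
\label{G1}
\ee
The part of \eqref{tet} proportional to $J$ is
\be
\begin{aligned}
\log Z\big|_{\rm odd}&=-\frac{iJ}{4(4\pi)^2}\,\Omega[G^{(1)},G]\,,\\
\Omega[K,L]&=\int K_{13}L_{24}\,\tr[\gamma^5S_{12}S_{23}S_{34}S_{41}]\,.
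\end{aligned}
\label{Omega}
\ee
A cyclic relabeling of the points shows that $\Omega[K,L]=-\Omega[L,K]$.

The subdivergences cancel in \eqref{Omega}, for the following reasons.
\begin{itemize}
\item The $\ln\Lambda^2$ in \eqref{G1} multiplies $\Omega[G,G]=0$.
\item Shrinking a vertex subdiagram leaves $\tr[\gamma^5S(x,x')S(x',x)]$. This is odd under $x\leftrightarrow x'$, and is integrated against a symmetric scalar line.
\item The other subdiagrams have two fermion legs, or two or four scalar legs. Their divergences are integrals of $\bar\psi\slashed D\psi$ or of scalar operators. Each equals its own mirror image, so it cancels between the $P_L$ and $P_R$ traces. For the fermion kinetic term this uses an integration by parts, which is where the hermitian convention of section 2 enters.
\end{itemize}
Only the overall divergence remains. It is local, and is obtained by replacing each propagator by its Hadamard parametrix \cite{JO}.

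\section{Reduction on a self-dual background}

The Pontryagin density is the only parity-odd scalar of dimension four built from the curvature. Its coefficient can thus be computed on any manifold with $\nu\neq0$, and we choose a K3 surface with its hyperk\"ahler metric.

We identify tangent vectors with quaternions, so that $u\cdot w=\Re(u\bar w)$ and parallel transport acts by left multiplication with a unit quaternion. One of the two spinor bundles is flat, and we let $\psi$ take values in it. Then $\nu=2$ and
\be
{\cal P}=\frac{\kappa}{24\pi^2}\,,\qquad \kappa\equiv\frac1{16}R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\,.
\label{kappa}
\ee
We need the term of order $\kappa$ in the short-distance expansion, and drop higher orders. The integration over relative positions averages each term over rotations. Terms linear in the curvature or its derivatives average to zero, because the metric is Ricci flat. In particular, the trace in \eqref{Omega} vanishes in flat space and its first-order part has zero average, so the corrections to \eqref{G1} do not contribute.

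Let $s_{ij}$ be the squared distance between $x_i$ and $x_j$. Let $v_{ij}$ be the tangent vector at $x_i$ that points to $x_j$, with $v_{ij}^2=s_{ij}$. With $e_\mu$ the quaternion units, we define
\be
\int_i=\int\frac{d^4x_i\,e}{\pi^2}\,,\qquad
\partial=\frac12e_\mu\nabla^\mu\,,\qquad
\triangle=\bar\partial\partial=\frac14\nabla^2\,.
\ee
The scalar parametrix $g=1/s-\kappa s/180$ satisfies $\triangle g=-\delta$ to the order needed (appendix \ref{A}). As in any self-dual background \cite{BCCL,HP}, the fermion parametrix is its derivative. Up to a sign it is $\partial g/2\pi^2$, with the derivative acting at the $\bar\psi$ end. Hence the spinor trace in \eqref{tet} is $2/(2\pi^2)^4$ times the real part that appears in
\be
{\cal T}[K,L]=\int_{1234}K_{13}L_{24}\;
\Re\big[\,\overline{\partial_2g_{21}}\;\partial_2g_{23}\;\overline{\partial_4g_{43}}\;\partial_4g_{41}\big]\,.
\label{T}
\ee
Collecting the factors, the divergence of \eqref{Omega} is that of
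\be
\log Z\big|_{\rm odd}=\frac{iJ}{2(4\pi)^6}
\Big({\cal T}[s^{-1}\ln s,\,s^{-1}]-{\cal T}[s^{-1},\,s^{-1}\ln s]\Big)\,.
\label{odd}
\ee
Only the antisymmetric part of $\cal T$ is needed.

To find it, we first take $K$ and $L$ to be smooth functions of $s$, supported at short distances and vanishing near $s=0$. Integrating by parts at $x_2$,
\be
\int_2L_{24}\,\overline{\partial_2g_{21}}\,\partial_2g_{23}
=g_{13}L_{34}-\int_2g_{12}\,\overline{\partial_2L_{24}}\,\partial_2g_{23}\,.
\ee
We insert this in \eqref{T}, use cyclicity of the real part, and integrate the derivative of $g_{41}$ by parts. The two terms with only three points are equal, and
\be
\begin{aligned}
{\cal T}[K,L]={}&\int_{1234}K_{13}\,g_{12}g_{14}\,
\Re\big[\,\overline{\partial_4g_{43}}\,(\partial_4\bar\partial_2L_{24})\,\partial_2g_{23}\big]\\
&-2\int_{123}K_{13}\,g_{13}g_{12}\;\partial_2L_{23}\cdot\partial_2g_{23}\,.
\end{aligned}
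\label{ibp}
\ee
Appendix \ref{A} shows that
\be
\partial_4\bar\partial_2L_{24}=-U_{42}\Big(\triangle L+\frac{\kappa}{48}\,s_{24}^2\,L'\Big)\,,
\label{dd}
\ee
where $U_{42}$ is parallel transport from $x_2$ to $x_4$ and $L'=dL/ds$. Set $u=v_{32}$ and $w=v_{34}$, and let $h$ be the holonomy of the geodesic triangle $3\to2\to4\to3$. Then
\be
v_{43}\cdot U_{42}v_{23}=u\cdot w+{\cal H}\,,\qquad {\cal H}\equiv w\cdot(h-1)u\,.
\ee
The term that contains $u\cdot w$ and $\triangle L$ is proportional to
\be
\partial_3g_{32}\cdot\partial_3g_{34}
=\frac12\triangle_3(g_{32}g_{34})+\frac12(\delta_{32}\,g_{34}+\delta_{34}\,g_{32})\,.
\ee
We move $\triangle_3$ onto $K_{13}$. The delta functions combine with the second line of \eqref{ibp} into $-\int_{123}K_{13}g_{13}g_{12}\triangle_2(L_{23}g_{23})$, which is integrated by parts once more. The result is
\be
{\cal T}[K,L]=\int_{13}K_{13}L_{13}\,g_{13}^2
-\frac12\int_{1234}\triangle K_{13}\,\triangle L_{24}\;g_{12}g_{23}g_{34}g_{41}+{\cal D}[K,L]\,,
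\label{red}
\ee
with
\be
{\cal D}[K,L]=-\int_{1234}\frac{K_{13}}{s_{12}\,s_{14}\,s_{23}^2\,s_{34}^2}
\Big({\cal H}\,\triangle L_{24}+\frac{\kappa}{48}\,s_{24}^2L'_{24}\;u\cdot w\Big)\,.
\label{D}
\ee
The first two terms in \eqref{red} are symmetric under $K\leftrightarrow L$. The anomaly therefore comes entirely from $\cal D$, which vanishes in flat space.

\section{The anomaly}

We use normal coordinates centered at $x_3$, in which $x_2=u$ and $x_4=w$, and write
\be
B=u^2\,,\quad C=w^2\,,\quad Q=(u-w)^2\,,\quad n^2=BC-(u\cdot w)^2\,.
\ee
With ${\cal E}(u,w)=R_{\mu\nu\rho\sigma}u^\mu w^\nu u^\rho w^\sigma$, the first-order expansions are
\be
s_{23}=B\,,\qquad s_{34}=C\,,\qquad s_{24}=Q-\frac13{\cal E}\,,\qquad {\cal H}=\frac12{\cal E}\,.
\label{first}
\ee
The measure has no first-order correction. Denoting rotational averages by brackets, $\langle{\cal E}^2\rangle=\frac2{15}\kappa n^4$ (appendix \ref{A}).

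\subsection{The holonomy term}

We claim that, when it multiplies a function $f$ of the three geodesic distances of the triangle, $\cal H$ can be replaced under the integral by
\be
{\cal H}\;\to\;{\cal H}_{\rm eff}=\frac{\kappa}{72}\,n^2Q\,.
\label{Heff}
\ee

At order $\kappa$ the average of $f{\cal H}$ is
\be
f\,\langle{\cal H}^{(2)}\rangle-\frac{\kappa}{45}\,n^4\,\partial_Qf\,,
\label{two}
\ee
where ${\cal H}^{(2)}$ is the second-order holonomy term. Its average is a cubic polynomial in $B,C,Q$. It is symmetric in $B,C$ and vanishes for degenerate triangles, so it is divisible by $n^2$. The measure is proportional to $n\,dB\,dC\,dQ$, and $\partial_Qn^2=\frac12(B+C-Q)$. After an integration by parts, the second term of \eqref{two} becomes $\frac{\kappa}{36}f\,n^2(B+C-Q)$. Hence ${\cal H}_{\rm eff}=\kappa n^2[c_1(B+C)+c_2Q]$ for two constants $c_1,c_2$.

The constants are fixed by the equation $\bar\partial\partial g=-\delta$. For any smooth $L$ of small support it gives
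\be
\int_2(\partial_4\bar\partial_2L_{24})\,\partial_2g_{23}=\partial_4L_{43}\,,\qquad
-\int_2\triangle L_{24}\;\partial_3g_{32}=\partial_3L_{34}\,.
\ee
We contract the first relation with $\partial_4g_{43}$ and the second with $\partial_3g_{34}$. The right-hand sides become equal, and subtracting we obtain
\be
\int d^4u\,\frac1{B^2}\Big({\cal H}_{\rm eff}\,\triangle L+\frac{\kappa}{48}Q^2L'\,u\cdot w\Big)=0\,.
\label{sum}
\ee
Set $C=1$ and average over the direction of $u-w$ at fixed $Q$:
\be
\begin{array}{c|ccc}
 & \langle n^2/B^2\rangle & \langle n^2/B\rangle & \langle u\cdot w/B^2\rangle\\[2pt] \hline
Q<1 & \frac34Q & \frac34Q-\frac14Q^2 & 1\\[3pt]
Q>1 & \frac34Q^{-1} & \frac34-\frac14Q^{-1} & 0
\end{array}
\ee
The radial measure is $Q\,dQ$, and $\triangle L=(Q^2L')'/Q$. Since $L$ is arbitrary, \eqref{sum} requires that $\frac{d}{dQ}\langle{\cal H}_{\rm eff}/B^2\rangle$ equal $\kappa Q/48$ for $Q<1$ and vanish for $Q>1$. The second condition gives $c_1=0$, and the first then gives $c_2=1/72$. This proves \eqref{Heff}. An independent check is given in appendix \ref{A}.

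\subsection{The four-loop divergence}

The order $\kappa$ part of ${\cal T}[K,L]-{\cal T}[L,K]$ is an integral of $K(s)L(s')$ against a homogeneous kernel, and \eqref{red} determines this kernel for $s,s'>0$. We may then insert the powers $K=s^{\eta-1}$ and $L=s^{-\eta-1}$. For small $\eta$ the only divergence of $\cal D$ is the overall one, because $\cal H$ vanishes quadratically when the triangle degenerates. We write
\be
{\cal D}[s^{\eta-1},s^{-\eta-1}]=d(\eta)\,\ln\Lambda^2\int\frac{d^4x\,e}{\pi^2}\,\kappa+{\rm finite}\,.
\ee
By antisymmetry and \eqref{kappa}, the bracket in \eqref{odd} then diverges as $24\,\nu\,d'(0)\ln\Lambda^2$.

The second term of \eqref{D} is already of order $\kappa$. It contributes $(1+\eta)M(\eta)/48$ to $d(\eta)$, where $M$ is the flat-space integral
\be
M(\eta)=\int\frac{d^4u}{\pi^2}\frac{d^4w}{\pi^2}\,
\frac{u\cdot w\;Q^{-\eta}}{B^2C^2\,(u-\hat x)^2(w-\hat x)^2}\,,\qquad \hat x^2=1\,.
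\label{M}
\ee

In the first term, $\triangle L=\eta(1+\eta)s_{24}^{-2-\eta}$ supplies a factor of $\eta$, so we can set $\eta=0$ elsewhere. Since $\cal H$ starts at first order in the curvature, the integral over $x_1$ is needed only to first order. With Feynman parameters on the unit simplex, define
\be
\Phi=\int\frac{d\alpha}{\cal F}\,,\qquad
\Xi=\int d\alpha\,\frac{\alpha_2\alpha_3\alpha_4}{{\cal F}^2}\,,\qquad
{\cal F}=\alpha_2\alpha_3B+\alpha_3\alpha_4C+\alpha_2\alpha_4Q\,.
\ee
In flat space $\int_1(s_{12}s_{13}s_{14})^{-1}=\Phi$. The corrections to $s_{12}$ and $s_{14}$ insert ${\cal E}(x_1,u)$ and ${\cal E}(x_1,w)$ in the numerator. After the shift of $x_1$ by $\alpha_2u+\alpha_4w$ these become $\alpha_4^2{\cal E}$ and $\alpha_2^2{\cal E}$, because the Ricci tensor vanishes. The first-order correction is therefore
\be
\frac{\cal E}3\int d\alpha\,\frac{\alpha_2\alpha_4(\alpha_2+\alpha_4)}{{\cal F}^2}
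=-\frac{\cal E}3\,(\partial_Q\Phi+\Xi)\,.
\ee
The term $\partial_Q\Phi$ replaces $Q$ by $s_{24}$ in the argument of $\Phi$, so that
\be
\int_1\frac1{s_{12}s_{13}s_{14}}=\Phi(s_{23},s_{34},s_{24})-\frac13\,{\cal E}\,\Xi\,.
\ee
We apply \eqref{Heff} to the first term and \eqref{first} to the second. This gives
\be
d(\eta)=\frac{(1+\eta)M(\eta)}{48}-\eta\Big(\frac{I_1}{72}-\frac{I_2}{45}\Big)+O(\eta^2)\,,
\ee
\be
I_1=\Big\{\frac{n^2\,\Phi}{B^2C^2Q}\Big\}\,,\qquad
I_2=\Big\{\frac{n^4\,\Xi}{B^2C^2Q^2}\Big\}\,.
\label{I12}
\ee
The braces denote the coefficient of $\ln\Lambda^2$ in the flat integral over $u$ and $w$, with measure $d^4u\,d^4w/\pi^4$. Equivalently, one sets any side of the triangle to one and integrates over the opposite vertex with $d^4x/\pi^2$.

The three integrals are evaluated in appendix \ref{Bint}:
\be
M(\eta)=1+2\eta+O(\eta^2)\,,\qquad I_1=3\zeta(3)+\frac12\,,\qquad I_2=\frac94\zeta(3)-\frac{21}8\,.
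\label{values}
\ee
Therefore
\be
d'(0)=\frac1{16}-\Big(\frac{\zeta(3)}{24}+\frac1{144}\Big)+\Big(\frac{\zeta(3)}{20}-\frac7{120}\Big)
=\frac{3\zeta(3)-1}{360}\,,
\ee
and \eqref{odd} becomes
\be
\log Z\big|_{\rm odd}=i\nu\;\frac{3\zeta(3)-1}{15}\,\frac{J}{(4\pi)^6}\,\ln\Lambda+{\rm finite}\,.
\label{div}
\ee

\section{Trace anomaly of interacting Weyl fermions}

The divergence \eqref{div} must be canceled by the cutoff dependence of the factor $e^{i\vartheta\nu}$. The gravitational theta angle thus runs according to
\be
\beta_\vartheta=\frac{1-3\zeta(3)}{15}\,\frac{J}{(4\pi)^6}+\text{higher loops}\,.
\label{beta}
\ee
Substituting in \eqref{trace} gives \eqref{main}. The coefficient is real in lorentzian signature, so the term is hermitian and CP-odd.

The coefficient is the same in all mass-independent schemes. Two such schemes differ by a flavor-covariant redefinition of the matter couplings and by a shift $\vartheta\to\vartheta+f$, with $f$ polynomial in those couplings at each order. The redefinition does not affect the leading term of \eqref{beta}. The shift adds $\beta^I\partial_If$, which can change the coefficient of $J$ only if $f$ is CP-odd. By section 3 such an $f$ is at least of order $y^6$ or $\lambda y^4$, so the change is of five-loop order. The only remaining freedom is the scale-dependent rotation \eqref{rot}. It moves the term between $\beta_\vartheta$ and $\Im\tr\gamma_\psi$, and leaves their sum equal to \eqref{beta}.

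For an example, take two fermions and two scalars with
\be
y^1={\rm diag}(y_1,y_3)\,,\qquad y^2={\rm diag}(y_2,0)\,.
\ee
The contribution of the first fermion to $Y_{ab}$ drops out of $J$, and
\be
J=|y_3|^2\,\Im(y_1^2\,\bar y_2^{\,2})\,.
\ee
If the first fermion is placed in a real representation of the background gauge group, $J$ is multiplied by the dimension of that representation. The quartic couplings do not enter, and can be chosen to make the potential stable. By contrast, $J$ vanishes for the Yukawa couplings of the Standard Model. With one Higgs doublet, gauge invariance forces $H_{ab}\propto\delta_{ab}$, and $H_{aa}$ is real.

Finally, the one-loop Yukawa beta function is \cite{MV}
\be
(4\pi)^2\beta^a=2y^b\bar y^ay^b+\frac12\big(y^a\bar y^by^b+y^b\bar y^by^a\big)+\Re Y_{ab}\,y^b\,.
\ee
When it is contracted with $\bar y^cy^a\bar y^c$, the terms other than the last give pairings that were shown to be real in section 3. Hence
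\be
J=(4\pi)^2\,\Im\tr(\beta^a\bar y^cy^a\bar y^c)\,.
\label{fp}
\ee
The anomaly is proportional to the running of the Yukawa couplings.

\section{Conclusions}

We have determined the first nonvanishing contribution of the gravitational Pontryagin density to the trace anomaly of a general theory of Weyl fermions and scalars. It arises at four loops and is given by \eqref{main}.

The possibility of such a term was raised by Nakayama, who proposed it as a measure of CP violation \cite{Nak}. A one-loop term with an imaginary coefficient was reported for a free Weyl fermion in \cite{Bon}. It was not found in \cite{BM,FZ,AFF,LQZ1,AAAM,AM}, nor in the gauge background of \cite{BB}. Our result agrees with the latter works and extends the gravitational conclusion to three loops. The four-loop term is of a different nature from that of \cite{Bon}, since it is real and needs CP-violating couplings. To our knowledge, it is the first nonzero coefficient of this density computed in a unitary renormalizable theory in four dimensions.

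There are also general arguments against the term. Corian\`o and Lionetti exclude it in conformal theories by means of the special conformal Ward identities \cite{CL}, which is consistent with \eqref{fp}. The on-shell argument of \cite{KLO} relies on the classical discrete symmetries, and $J\neq0$ breaks CP. Larue, Quevillon and Zwicky exclude the term in theories whose symmetries are compatible with dimensional regularization, and expect this to hold to all orders \cite{LQZ2}. Equation \eqref{main} shows that such an exclusion cannot be extended to general Yukawa theories, whose chiral flavor symmetry is not preserved by dimensional regularization.

The closest earlier work concerns gauge theta angles. Their infinite renormalization was discussed in \cite{EG}. Valenti and Vecchi showed that it can first arise from three-loop diagrams, and identified the flavor structure without computing its coefficient \cite{VV}.

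We have treated the gauge field as a background, as in \cite{BB}. For dynamical gauge fields, eq.~\eqref{beta} is the part of $\beta_\vartheta$ that is independent of the gauge couplings. A term in which $\Re Y_{ab}$ is replaced by the squared gauge coupling times the scalar Casimir matrix is then allowed at the same order. We have not computed its coefficient.

\appendix

\section{Short-distance expansions}
\label{A}

On a hyperk\"ahler four-manifold the curvature is described by a symmetric traceless $3\times3$ matrix $E$,
\be
{\cal E}(u,w)=E_{ij}n^in^j\,,\qquad n=\Im(w\bar u)\,,\qquad \tr E^2=\kappa\,,
\ee
and $|n|^2$ is the quantity $n^2$ of section 5. The rotational average is
\be
\langle E_{ij}E_{kl}\rangle=\frac{\kappa}{10}\Big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\frac23\delta_{ij}\delta_{kl}\Big)\,,
\label{avg}
\ee
which gives $\langle{\cal E}^2\rangle=\frac2{15}\kappa n^4$.

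For a geodesic with tangent $v$ and $v^2=s$, let ${\cal R}_{\mu\nu}=R_{\mu\rho\nu\sigma}v^\rho v^\sigma$. Its eigenvalues transverse to $v$ are $s$ times those of $E$, so $\tr{\cal R}=0$ and $\tr{\cal R}^2=\kappa s^2$. The standard expansions of the world function are \cite{DF}
\be
\frac12\nabla\nabla s=1-\frac13{\cal R}-\frac1{45}{\cal R}^2\,,\qquad
-\frac12\nabla'\nabla s=U\Big(1+\frac16{\cal R}+\frac7{360}{\cal R}^2\Big)\,,
\ee
where the prime refers to the other endpoint and $U$ is parallel transport. To this order the omitted terms are derivatives of $\cal R$ along the geodesic, which are symmetric and traceless. For a symmetric matrix $X$ one has $e_\mu\bar e_\nu X^{\mu\nu}=\tr X$. It follows that, for any function $L(s)$,
\be
\begin{aligned}
\triangle L&=sL''+\Big(2-\frac{\kappa s^2}{90}\Big)L'\,,\\
\partial'\bar\partial L&=-U\Big[sL''+\Big(2+\frac{7\kappa s^2}{720}\Big)L'\Big]\,.
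\end{aligned}
\ee
The first line shows that $g=1/s-\kappa s/180$ is harmonic away from $s=0$, to this order. Comparing the two lines gives \eqref{dd}.

As a check of \eqref{Heff}, the holonomy can be computed directly. Derivatives of the curvature average to zero, so one may use the formulae for a symmetric space, with $[X,Y]=-R(X,Y)$. Write $e^Xe^Y=e^zh^{-1}$, where $X=-u$, $Y=w$ and $z$ is a tangent vector. With $\ell=[X,Y]$, the Baker-Campbell-Hausdorff formula gives
\be
\log h^{-1}=\frac12\ell-\frac1{24}\Big([X,[X,\ell]]+3[X,[Y,\ell]]+[Y,[Y,\ell]]\Big)+\dots
\ee
Using \eqref{avg}, one finds $\langle\log h\rangle=\frac{\kappa}{72}(B+C-3u\cdot w)\,n$ and $\langle(\log h)^2\rangle=-\frac{\kappa}{12}n^2$. Hence
\be
\langle{\cal H}^{(2)}\rangle=\frac{\kappa}{72}\,n^2(3Q-2B-2C)\,.
\ee
Adding the term $\frac{\kappa}{36}n^2(B+C-Q)$ found below \eqref{two} reproduces \eqref{Heff}.

\section{The integrals}
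\label{Bint}

We derive \eqref{values}. We use the Gegenbauer technique and the known value $\{\Phi/BCQ\}=6\zeta(3)$ \cite{CKT}.

\medskip\noindent
$i)$ {\it The integral $I_1$.} Set $Q=1$ and let $x$ be the opposite vertex. Then $n$ is the distance of $x$ from the line through the other two vertices, and direct differentiation gives
\be
-\triangle\Phi=\frac1{BC}\,,\qquad
-\triangle\frac{n^2}{BC}=\frac{n^2(B+C+1)}{B^2C^2}-\frac3{2BC}\,.
\ee
Multiply the second equation by $\Phi$ and integrate. Since $\Phi$ and $n^2$ are symmetric in $B,C,Q$, the first term on the right gives $3I_1$. Integrating the left side by parts,
\be
3I_1=\frac32\cdot6\zeta(3)+\int\frac{d^4x}{\pi^2}\frac{n^2}{B^2C^2}=9\zeta(3)+\frac32\,,
\ee
where the last integral is done with one Feynman parameter.

\medskip\noindent
$ii)$ {\it The integral $I_2$.} The function $\Xi$ is the eight-dimensional integral $\int d^8x_1\,\pi^{-4}(s_{12}s_{13}s_{14})^{-2}$. Also, at $Q=1$ and for functions of $B$ and $C$, the measure $n^4d^4x/\pi^2$ equals $\frac{15}4d^8x/\pi^4$. Thus $I_2$ is $\frac{15}4$ times the eight-dimensional tetrahedron with all six lines equal to $s^{-2}$.

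Put one vertex at the origin. The other three form a closed loop for the kernel $s^{-2}/\pi^4$, which is $16$ times the inverse of $(\nabla^2)^2$. On modes $|x|^{-2+i\omega}$ times a spherical harmonic of degree $m-3$, its eigenvalue and multiplicity are
\be
\frac{16}{[\omega^2+(m-1)^2][\omega^2+(m+1)^2]}\,,\qquad \frac{m^2(m^2-1)(m^2-4)}{360}\,.
\ee
Since $\int d^8x/(\pi^4x^8)=\frac13\int d\ln|x|$, the tetrahedron is three times the trace of the cube of this operator per unit $\ln|x|$. With
\be
\int\frac{d\omega}{2\pi}\frac1{[\omega^2+(m-1)^2]^3[\omega^2+(m+1)^2]^3}
=\frac{3(21m^4-6m^2+1)}{512\,m^5(m^2-1)^5}
\ee
we obtain
\be
I_2=\frac34\sum_{m\ge2}\frac{(m^2-4)(21m^4-6m^2+1)}{m^3(m^2-1)^4}\,.
\ee
The summand equals
\be
\frac9m-\frac4{m^3}+p(m-1)-p(-m-1)\,,\qquad
p(x)=-\frac3{x^4}+\frac7{2x^3}+\frac3{2x^2}-\frac9{2x}\,.
\ee
The sum is $3\zeta(3)-\frac72$, which gives $I_2$.

\medskip\noindent
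$iii)$ {\it The integral $M$.} In \eqref{M} set $|u|=e^t$ and $|w|=e^{t'}$, and let $\theta$ be the angle between $u$ and $w$. Expanding the two propagators that end at $\hat x$ in Chebyshev polynomials $U_{m-1}$ gives
\be
M(\eta)=\sum_{m\ge1}\frac4m\int dt\,dt'\,e^{-m|t|-m|t'|}\,a_m\,,
\ee
where $a_m$ is the coefficient of $U_{m-1}(\cos\theta)$ in $Q^{-\eta}\cos\theta$. At $\eta=0$ only $a_2=\frac12$ survives, and $M(0)=1$.

Let $r=e^{-|t-t'|}$. The coefficients of $\cos\theta\,\ln Q$ are
\be
\frac12\Big(\frac{r^3}3-r\Big)\,,\qquad
\frac12\Big(t+t'+|t-t'|+\frac{r^4}4\Big)\,,\qquad
\frac12\Big(\frac{r^{m+2}}{m+2}-\frac{r^{m-2}}{m-2}\Big)
\ee
for $m=1$, $m=2$ and $m\ge3$, respectively. The integrals follow from
\be
\int dt\,dt'\,e^{-m|t|-m|t'|}\,r^k=\frac{2(k+2m)}{m(k+m)^2}
\ee
and its derivative at $k=0$. We find
\be
-M'(0)=-\frac{31}{12}+\frac{29}{36}
+\sum_{m\ge3}\frac1{m^2}\Big[\frac{3m+2}{(m+2)(m+1)^2}-\frac{3m-2}{(m-2)(m-1)^2}\Big]\,.
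\ee
The summand is
\be
\frac1{(m-1)^2}-\frac1{(m+1)^2}-\frac1{m-2}+\frac2{m-1}-\frac2m+\frac2{m+1}-\frac1{m+2}\,,
\ee
and the sum telescopes to $-\frac29$. Hence $M'(0)=2$.

\end{document}
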